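\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\pf}{{\noindent{\bf Proof: }}}
\newcommand{\rk}{\medskip\noindent{\bf Remark: }}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ep}{\hfill$\Box$\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dD}{\partial{\mathbb D}}
\newcommand{\A}{{\cal A}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{A Local Weyl--von Neumann Theorem\\ and a Converse to Mourre Theory on ${\mathbb Z}^d$}
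\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Call an operator on $l^2(\Z^d)$ local if all its iterated commutators with the position operators are bounded. Let $U$ be a local unitary or self-adjoint operator which equals its transpose. We prove, in every dimension, that $U$ acquires an orthonormal basis of finitely supported eigenvectors after a compact local perturbation which is arbitrarily small, together with any prescribed number of its commutators. Without the symmetry this fails. For unitary Laurent operators with smooth symbol and $d\geq 2$, we determine the obstruction exactly: the spectrum can be made pure point on the set where the convex hull of the group velocities contains the origin, and a Mourre estimate protects the rest. In particular, and in contrast with $d=1$, a nonzero winding number does not protect the absolutely continuous spectrum.
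\end{abstract}

\noindent{\it Keywords:} Weyl--von Neumann theorem, Mourre estimate, Laurent operator, time reversal, point spectrum.

\section{Introduction}

By the Weyl--von Neumann theorem, any self-adjoint or unitary operator on a separable Hilbert space can be given pure point spectrum by a small compact perturbation \cite{kato}. Positive commutator methods show that this may become impossible if the perturbation is required to be regular with respect to a second operator \cite{abc1}, \cite{frt}. Astaburuaga, Bourget and Cort\'es \cite{abc2} applied these methods to unitary Laurent operators on $l^2(\Z^d)$. For a general symbol, their hypotheses restrict the rate at which the perturbation decays or varies at infinity. For the translations no rate is needed (Proposition 2.1 in \cite{abc2}): the absolutely continuous spectrum survives every compact perturbation whose matrix decays rapidly off the diagonal. A similar stability follows from a nonzero index, in one dimension \cite{abj} and on the edges of planar topological insulators \cite{bw}, \cite{bc}.

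This paper addresses the converse question: which absolutely continuous spectra can be removed by local perturbations? We answer it for two classes of operators. If the operator equals its transpose, which expresses invariance under time reversal, the whole continuous spectrum can be removed (Theorem \ref{sym}). The dimension is arbitrary and no periodicity, ergodicity or asymptotic behaviour is assumed. This covers every bounded Schr\"odinger operator on $\Z^d$ (Corollary \ref{sa}). For a Laurent operator in dimension $d\geq 2$, the only obstruction is a Mourre estimate whose conjugate operator is a linear function of the position (Theorem \ref{laurent}).

The closest earlier results known to us either start from the free Laplacian or are one-dimensional. Simon \cite{simon} proved that $-\Delta+V$ on $\R^d$ is purely singular continuous on $(0,\infty)$ for a generic continuous potential vanishing at infinity. Becker and Yang \cite{by} constructed decaying potentials on $\R^d$ which produce pure point spectrum. Avila and Damanik \cite{ad} proved, by means of transfer matrices, that a generic bounded potential on $\Z$ gives pure point spectrum. In these works the perturbations are potentials. Ours have rapidly decaying off-diagonal terms, and we do not decide whether potentials would suffice.

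The results are stated in Section 2 and illustrated in Section 3. Section 4 reduces them to a single estimate, Proposition \ref{capture}, whose proof occupies Section 5. The facts we need on the algebra of local operators are proved in Section 6.\\

\noindent{\bf Notations:} We work in ${\cal H}=l^2(\Z^d)$, with canonical basis $(e_x)$ and inner product linear in the second variable. The unit circle is $\dD$ and $\T=\R/2\pi\Z$. For $x\in\Z^d$, $|x|$ is the maximum norm, $\bra x\ket=1+|x|$, $Q_R(x)=\{y;\,|y-x|\leq R\}$ and $Q_R=Q_R(0)$. The unit vectors of $\Z^d$ are ${\bf e}_1,\ldots,{\bf e}_d$. The projection on $l^2(\Lambda)$ is $\chi_\Lambda$, and $P^\perp=1-P$. An operator $B$ has entries $B_{xy}=\bra e_x,Be_y\ket$, transpose $B^T$ and complex conjugate $\overline B$. We call it {\it symmetric} if $B^T=B$. The spectral projections of a unitary operator $U$ are $E_I(U)$, $I\subset\dD$. Finally, $O(n^{-\infty})$ means $O(n^{-m})$ for every $m$.

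\section{Preliminaries and Abstract Results}

\subsection{Local Operators}

Let $X=(X_1,\ldots,X_d)$ be the position operators. For a multi-index $\alpha$, the iterated commutator $\ad_X^\alpha B$ has entries $(x-y)^\alpha B_{xy}$. For integers $s\geq 0$ we set
\[
\|B\|_s=\max_{\alpha_1+\cdots+\alpha_d\leq s}\|\ad_X^\alpha B\|\,,\qquad |B|_s=\sup_{x,y}\,\bra x-y\ket^s|B_{xy}|\,.
\]
The Leibniz rule gives $\|BB'\|_s\leq 2^s\|B\|_s\|B'\|_s$. By the Schur test and interpolation, we have for $s<t$
\begin{equation}\label{norms}
C^{-1}|B|_s\leq \|B\|_s\leq C|B|_{s+d+1}\,,\qquad |B|_s\leq |B|_0^{1-s/t}\,|B|_t^{s/t}\,.
\end{equation}
We say that $B$ is {\it local} if all these norms are finite. The local operators form a Fr\'echet $*$-algebra $\A$. Its compact elements form a closed ideal $\A_0$, which consists of those $B\in\A$ whose entries tend to $0$ as $|x|+|y|\to\infty$. If $B\in\A_0$, then every $\ad_X^\alpha B$ is compact.

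\subsection{Laurent Operators and Velocities}

Let $f\in C^\infty(\T^d)$, $|f|=1$. The Laurent operator $L_f$ has entries $\hat f_{x-y}$. It is unitary and local, and
\[
L_f^*X_jL_f-X_j=L_{v_j}\,,\qquad v=(v_1,\ldots,v_d):=-i\bar f\,\nabla f\,.
\]
The real vector field $v$ is the group velocity. We introduce the compact set
\[
\Sigma_f=\big\{\lambda\in\Ran f;\ 0\in \operatorname{conv}\{v(\theta);\ f(\theta)=\lambda\}\big\}\,.
\]
It contains the critical values of $f$ and is empty for a nontrivial translation.

\subsection{Abstract Results}

\begin{thm}\label{sym}{\bf (Symmetric case)} Let $d\geq 1$ and let $U\in\A$ be unitary and symmetric. For any $s\geq0$ and $\varepsilon>0$, there is a symmetric unitary operator $V\in U+\A_0$ such that $\|V-U\|_s<\varepsilon$ and $l^2(\Z^d)$ has an orthonormal basis of finitely supported eigenvectors of $V$.
\end{thm}

\begin{thm}\label{laurent}{\bf (Laurent case)} Let $d\geq 2$ and $f\in C^\infty(\T^d)$ with $|f|=1$.
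\begin{itemize}
\item[(a)] Let $V\in L_f+\A_0$ be unitary. In $\dD\setminus\Sigma_f$, $V$ has no singular continuous spectrum, and its eigenvalues have finite multiplicity and no accumulation point. Moreover, $\Ran f\setminus\Sigma_f\subset\sigma_{\rm ac}(V)$.
\item[(b)] For any $s\geq 0$ and $\varepsilon>0$, there is a unitary operator $V\in L_f+\A_0$ such that $\|V-L_f\|_s<\varepsilon$ and the range of $E_{\Sigma_f}(V)$ has an orthonormal basis of finitely supported eigenvectors of $V$.
\end{itemize}
Hence the closure of $\Ran f\setminus\Sigma_f$ is the smallest absolutely continuous spectrum of a unitary operator in $L_f+\A_0$.
\end{thm}
Statement (a) is an application of Mourre theory (Section 4.1). Statement (b) and Theorem \ref{sym} are proved together in Section 4.3.

\rk The translations show that Theorem \ref{sym} is false without the symmetry. Corollary \ref{wind} shows that Theorem \ref{laurent} (b) is false for $d=1$.

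\section{Lattice Hamiltonians and Winding Numbers}

\begin{cor}\label{sa} Let $d\geq1$ and let $H\in\A$ be self-adjoint with real entries. Let ${\cal R}$ be the Fr\'echet space of self-adjoint elements of $\A_0$ with real entries. Those $K\in{\cal R}$ for which $H+K$ has an orthonormal basis of finitely supported eigenvectors are dense in ${\cal R}$. Those for which $H+K$ has no absolutely continuous spectrum form a dense $G_\delta$.
\end{cor}
\pf We may assume $\|H\|\leq1$. Apply Theorem \ref{sym} to $U=e^{iH}$, and take a real $\phi\in C^\infty(\dD)$ with $\phi(e^{i\theta})=\theta$ for $|\theta|\leq 2$. By Lemma \ref{calc}, $K=\phi(V)-\phi(U)$ belongs to ${\cal R}$ and is as small as we wish, while $H+K=\phi(V)$. Replacing $H$ by any element of $H+{\cal R}$ gives the density. In a complete metric space of self-adjoint operators where convergence implies strong resolvent convergence, the operators without absolutely continuous spectrum form a $G_\delta$ (Theorem 1.2 in \cite{simon}). \ep

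This applies to the discrete Laplacian plus any bounded potential, hence to each realization of the Anderson model with bounded disorder. In particular, the absolutely continuous spectrum obtained in \cite{oai} for weak disorder and $d\geq 3$ is destroyed by an arbitrarily small local perturbation which vanishes at infinity.

\rk An extended CMV matrix is a product ${\cal L}{\cal M}$ of two symmetric unitary operators, each a direct sum of $2\times 2$ blocks \cite{opuc}. It is conjugate to the symmetric operator ${\cal M}^{1/2}{\cal L}{\cal M}^{1/2}$ through the block diagonal operator ${\cal M}^{1/2}$. So it can be diagonalized by a small perturbation in $\A_0$, whatever its Verblunsky coefficients.

\begin{cor}\label{wind}
\begin{itemize}
\item[(a)] Let $f=e^{ih}$ with $h\in C^\infty(\T^d,\R)$. Then $\Sigma_f=\Ran f$. If $d\geq2$, $L_f$ is a limit in $\A$ of unitary operators in $L_f+\A_0$ with pure point spectrum.
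\item[(b)] Let $f(\theta)=e^{i(\theta_1+5\sin\theta_1)}$. If $d\geq2$, $L_f$ is again such a limit. If $d=1$, every unitary $V\in L_f+\A_0$ has $\sigma_{\rm ac}(V)=\dD$.
\end{itemize}
\end{cor}
\pf (a) If $f(\theta_0)\notin\Sigma_f$, there is a rational vector $a$ such that $a\cdot\nabla h>0$ on $\{h=h(\theta_0)\}$. The periodic function $\tau\mapsto h(\theta_0+\tau a)$ would then cross the value $h(\theta_0)$ only upwards, which is impossible. We conclude by Theorem \ref{laurent} (b), since the spectrum outside $\Ran f$ is discrete.

(b) On the interval where $v_1=1+5\cos\theta_1<0$, the phase decreases by $2\sqrt{24}-2\arccos(1/5)>2\pi$. It increases by more on the complementary interval. So each $\lambda$ is attained with both signs of $v_1$, and $\Sigma_f=\dD$. If $d=1$ and $P=\chi_{[0,\infty)}$, then $V^*PV-P$ is trace class. Moreover, $PVP$ is a compact perturbation of a Toeplitz operator of nonzero index. These two properties imply $\sigma_{\rm ac}(V)=\dD$ \cite{abj}. \ep

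In (b), the operator $L_f$ is for $d\geq2$ a direct sum of one-dimensional operators, none of which can be localized by a perturbation in $\A_0$.

\section{Technicalities}

\subsection{Proof of Theorem \ref{laurent} (a)}

We use the following result of \cite{abc1} (see Corollary 4.1 and Theorem 4.2 in \cite{abc2}). Let $A$ be self-adjoint and let $V$ be unitary of class $C^2(A)$. Assume that on an open arc $I$
\[
E_I(V)(V^*AV-A)E_I(V)\geq cE_I(V)+K\,,
\]
with $c>0$ and $K$ compact. Then $V$ has no singular continuous spectrum in $I$, and finitely many eigenvalues in $I$, counted with multiplicity.

Let $\lambda\in\Ran f\setminus\Sigma_f$. There are $a\in\R^d$, $c>0$ and an open arc $I'\ni\lambda$ such that $a\cdot v\geq c$ on $f^{-1}(I')$. Put $A=a\cdot X$. Then $V\in C^\infty(A)$. The operator $V^*AV-A-L_{a\cdot v}$ is compact, and so is $\phi(V)-\phi(L_f)$ for continuous $\phi$. The estimate above therefore holds on any arc $I$ with $\overline I\subset I'$. Since $\sigma_{\rm ess}(V)=\Ran f$, statement (a) follows.

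\subsection{A Capture Estimate}

From now on we treat two cases in parallel.
\begin{itemize}
\item[(S)] $U$ is as in Theorem \ref{sym}, $\Sigma=\dD$, and ${\cal U}$ is the set of symmetric unitary operators in $U+\A_0$.
\item[(L)] $U=L_f$, $d\geq2$, $\Sigma=\Sigma_f$, and ${\cal U}$ is the set of unitary operators in $U+\A_0$.
\end{itemize}
A {\it finite projection} for $V\in{\cal U}$ is an orthogonal projection which commutes with $V$ and has finitely many nonzero entries. In case (S) we also require these entries to be real.

\begin{prop}\label{capture} Let $\lambda\in\Sigma$, $s\geq0$ and $\delta>0$. There are an open arc $I\ni\lambda$ and $c>0$ with the following property. Let $V\in{\cal U}$, let $P$ be a finite projection for $V$, and let $\varphi$ be a finitely supported vector, real in case (S). Then for all large integers $L$ there are $V_L\in{\cal U}$ and a finite projection $P_L\geq P$ for $V_L$, such that $V_LP=VP$ and:
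\begin{itemize}
\item[(a)] the sequence $(V_L-V)$ is bounded in $\A$, tends to $0$ entrywise, and $\limsup_L\|V_L-V\|_s\leq\delta$;
\item[(b)] $\liminf_L\|P_L\varphi\|^2\geq c\,\|E_I(V)\varphi\|^2$.
\end{itemize}
\end{prop}
See Section 5 for the proof. The point is that $I$ and $c$ do not depend on $V$, $P$ and $\varphi$. Since the perturbations escape to infinity, the estimate can be iterated without adding up their norms.

\begin{lem}\label{round} Let $V\in{\cal U}$, let $P$ be a finite projection for $V$, and let $x\in\Z^d$, $s\geq0$, $\delta,\varepsilon>0$. There are $V'\in{\cal U}$, a finite projection $P'\geq P$ for $V'$ and an open set $O\supset\Sigma$ such that
\[
V'P=VP\,,\qquad \|V'-V\|_s<2\delta\,,\qquad \|E_O(V')P'^\perp e_x\|\leq\varepsilon\,.
\]
\end{lem}
\pf Cover $\Sigma$ by arcs $I_1,\ldots,I_m$ given by Proposition \ref{capture}. Let $O$ be their union and $c$ the least of their constants. Suppose that a pair $(V',P')$, initially $(V,P)$, has all the required properties except the last one. Then $\varphi=P'^\perp e_x$ satisfies $\|E_{I_i}(V')\varphi\|^2>\varepsilon^2/m$ for some $i$. Apply Proposition \ref{capture} to $(V',P',\varphi)$ and this arc. For large $L$,
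\[
\|P_Le_x\|^2=\|P'e_x\|^2+\|P_L\varphi\|^2\geq\|P'e_x\|^2+c\varepsilon^2/m\,.
\]
If $K$ is compact and $K_L,K_L^*\to0$ strongly, then $\limsup\|K+K_L\|\leq\max(\|K\|,\limsup\|K_L\|)$. This is seen by approximating $K$ by a finite matrix. We apply it to $\ad_X^\alpha(V'-V)$ and $\ad_X^\alpha(V_L-V')$, and get $\|V_L-V\|_s<2\delta$ for large $L$. So we may replace $(V',P')$ by $(V_L,P_L)$. As $\|P'e_x\|\leq 1$, the process stops after finitely many steps. \ep

\subsection{Proof of Theorems \ref{sym} and \ref{laurent} (b)}

Let $(x_j)_{j\geq1}$ visit each point of $\Z^d$ infinitely often. Start from $U_0=U$, $P_0=0$. Lemma \ref{round} gives inductively $U_j\in{\cal U}$, finite projections $P_j\geq P_{j-1}$ for $U_j$, and continuous functions $\phi_j:\dD\to[0,1]$ equal to $1$ on $\Sigma$, such that
\[
U_jP_{j-1}=U_{j-1}P_{j-1}\,,\qquad \|U_j-U_{j-1}\|_{s+j}<\varepsilon_j\,,\qquad \|\phi_j(U_j)P_j^\perp e_{x_j}\|\leq1/j\,.
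\]
Here $\varepsilon_j\leq2^{-j}\varepsilon$ may be chosen after $\phi_1,\ldots,\phi_{j-1}$. Hence $U_j$ converges in $\A$ to some $V\in{\cal U}$ with $\|V-U\|_s<\varepsilon$, and we can arrange that $\|\phi_j(V)-\phi_j(U_j)\|\leq1/j$ for all $j$.

Since $VP_j=U_jP_j$, each finite dimensional space $\Ran P_j$ reduces $V$. So the range of $P_\infty=\sup_jP_j$ has an orthonormal basis of finitely supported eigenvectors of $V$. Moreover,
\[
\|E_\Sigma(V)P_\infty^\perp e_{x_j}\|\leq\|\phi_j(V)P_j^\perp e_{x_j}\|\leq2/j\,.
\]
Therefore $E_\Sigma(V)\leq P_\infty$, which proves both statements.

\section{Construction of Eigenvectors}

Let us describe the proof of Proposition \ref{capture}. Far from the origin, we create many finitely supported eigenvectors with eigenvalue $\lambda$. We link them by weak hopping terms into exactly one-dimensional wires. One wire is attached to each degree of freedom of a shell surrounding the origin. At every energy near $\lambda$, a solution inside the shell can then be continued along the wires so that it vanishes everywhere else. Finally, we close the wires with mirrors. Since the wires may be arbitrarily long, these mirrors can be adapted to the inner solutions at a negligible cost.

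Several ingredients are borrowed. Damping a generalized eigenfunction to produce an embedded eigenvalue goes back to von Neumann and Wigner \cite{vnw}. The unitary operator $g(U)$ of Section 5.4 is familiar from the study of edge states \cite{krs}, \cite{bw}. The mirrors act like the time reversal mirrors of acoustics \cite{fink}. Formula (\ref{moments}) is a standard identity for contractions \cite{nf}.

We write $\pol M=M(M^*M)^{-1/2}$ when $M$ is within $1/2$ of a unitary operator. This map and the notion of {\it smooth expression} are discussed in Section 6.

\subsection{Traps}

Fix $\lambda\in\Sigma$ and an integer $t\geq1$, and put $N=2t+2d+2$.
\begin{defin} A trap of size $\delta$ at $x_0$, with constant $C$, is a unit vector $\psi$ together with a matrix $K$ such that
\[
\|K\|_t\leq\delta\,,\quad|\psi(x)|\leq C\bra x-x_0\ket^{-N}\,,\quad(U+K-\lambda)\psi=(U+K-\lambda)^*\psi=0\,.
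\]
In case (S), we require $\psi$ to be real and $K$ to be symmetric.
\end{defin}

\begin{lem}\label{trap} For any $\delta>0$ there is an open arc $\Theta\ni\lambda$, of length less than $\pi$, with the following property. For each $\kappa>0$ there are traps of size $\delta$, with a common constant, at all points of $Z$, where
\[
Z=\{x;\ \|E_\Theta(U)e_x\|\geq\kappa\}\ \text{ in case (S)}\,,\qquad Z=\Z^d\ \text{ in case (L)}\,.
\]
\end{lem}
\pf {\bf Case (S).} Let $\Theta=\{\zeta\in\dD;\,|\zeta-\lambda|<\epsilon\}$ with $\epsilon<1$, and let $x_0\in Z$. The spectral projections of $U$ are self-adjoint and symmetric, hence real. Let $\mu$ be the spectral measure of $e_{x_0}$, and let $u_\zeta(x)\in\R$ be the density of $\bra e_x,E_{\cdot}(U)e_{x_0}\ket$ with respect to $\mu$. Then $\int u_\zeta(x)^2d\mu\leq1$. For $\mu$-almost every $\zeta$ we have $u_\zeta(x_0)=1$ and $Uu_\zeta=\zeta u_\zeta$. Integrating $\sum_x\bra x-x_0\ket^{-2d}u_\zeta(x)^2$ over $\Theta$, we find such a $\zeta\in\Theta$ with $|u_\zeta(x)|\leq C\kappa^{-1}\bra x-x_0\ket^d$.

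Put $w(x)=(1+\epsilon|x-x_0|)^{-N-d}$, $\psi=wu_\zeta$ and $r=(U-\lambda)\psi$. Then
\[
r(x)=(\zeta-\lambda)\psi(x)+\sum_yU_{xy}\Big(1-\frac{w(x)}{w(y)}\Big)\psi(y)\,,\qquad\Big|1-\frac{w(x)}{w(y)}\Big|\leq C\epsilon\bra x-y\ket^{N+d}\,.
\]
For each $x$, let $x'$ maximize $y\mapsto\bra x-y\ket^{-t-d-1}|\psi(y)|$. We obtain
\[
|\psi(x)|\leq|\psi(x')|\neq0\,,\qquad|r(x)|\leq C\epsilon\,\bra x-x'\ket^{-t-d-1}|\psi(x')|\,,
\]
where $C$ depends only on $U$ and $t$. Therefore the symmetric matrix
\[
K=-\sum_x\frac{r(x)}{\psi(x')}\Big(|e_x\ket\bra e_{x'}|+|e_{x'}\ket\bra e_x|-\frac{\psi(x)}{\psi(x')}|e_{x'}\ket\bra e_{x'}|\Big)
\]
satisfies $|K|_{t+d+1}\leq C\epsilon$ and $K\psi=-r$. The adjoint equation follows by complex conjugation. We take $\epsilon$ small, independently of $\kappa$, and normalize $\psi$, noting that $\|\psi\|\geq1$.

\step{Case (L).} By translation invariance, one trap is enough. There are finitely many distinct $\theta_j\in f^{-1}(\lambda)$ and $p_j>0$ with $\sum p_j\nabla f(\theta_j)=0$. By approximation and Hermite interpolation, we find distinct $\theta_j'\in2\pi{\mathbb Q}^d$ near $\theta_j$ and a trigonometric polynomial $f_0$ such that
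\[
\|L_{f_0}-L_f\|_t\leq\delta/2\,,\qquad f_0(\theta_j')=\lambda\,,\qquad\nabla f_0(\theta_j')=\nabla f(\theta_j)\,.
\]
Put $D=L_{f_0}-\lambda$. The function $u(x)=\ell^{-d/2}(\sum p_j)^{-1/2}\sum\sqrt{p_j}\,e^{-i\theta_j'\cdot x}$ is $\ell\Z^d$-periodic for a suitable $\ell$, and $Du=D^*u=0$. A subscript $q\in\Z^d$ will denote the restriction of a function to the box $\ell q+[0,\ell)^d$. The $u_q$ are unit vectors. The numbers $\tau_h=\bra u_q,Du_{q-h}\ket$ do not depend on $q$, and finitely many are nonzero. We claim that
\begin{equation}\label{drift}
\textstyle\sum_hh\,\tau_h=0\,.
\end{equation}
Indeed, this sum is $\ell^{-1}\bra u_0,[X-b,D]u\ket$, where $b(x)\in[0,\ell)^d$ is the residue of $x$. The periodic function $b$ does not contribute, because $Du=D^*u=0$. The contribution of $X$ is a multiple of $\sum p_j\nabla f_0(\theta_j')=0$.

Let $w(q)=e^{-\epsilon|q|}$ and $\psi=\sum w(q)u_q$, where $\epsilon\to0$ while $D$ and $\ell$ stay fixed. Then $(D\psi)_q$ and $(D^*\psi)_q$ are $O(\epsilon w(q))$, uniformly in $q$. For an operator $B$, put
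\[
c_B(q)=w(q)\big(\bra u_q,B\psi\ket-\bra\psi,Bu_q\ket\big)\,.
\]
We have $c_D(q)=\sum_h\tau_h(F_h(q)-F_h(q+h))$, with $F_h(q)=w(q)w(q-h)$. Telescoping along a lattice path from $0$ to $h$ gives $F_h(q)-F_h(q+h)=\sum_l(G_{h,l}(q)-G_{h,l}(q+{\bf e}_l))$. Here $G_{h,l}$ is a signed sum of translates of $F_h$, and $G_{h,l}(q)=(h_l+O(\epsilon))w(q)^2$. By (\ref{drift}),
\[
c_D(q)=\sum_{l=1}^d\big(j_l(q)-j_l(q+{\bf e}_l)\big)\,,\qquad j_l(q):=\sum_h\tau_hG_{h,l}(q)=O(\epsilon w(q)^2)\,.
\]
Hence $c_{D+K_1}=0$, where
\[
K_1=-\sum_{q,l}\frac{j_l(q)}{w(q)w(q-{\bf e}_l)}\,|u_q\ket\bra u_{q-{\bf e}_l}|\,.
\]
In other words, $r=(D+K_1)\psi$ and $r'=(D+K_1)^*\psi$ satisfy $\bra u_q,r\ket=\bra r',u_q\ket$. Their restrictions $r_q$, $r_q'$ are $O(\epsilon w(q))$. It follows that
\[
K_2=-\sum_qw(q)^{-1}\big(|r_q\ket\bra u_q|+|u_q\ket\bra r'_q|-\bra u_q,r\ket\,|u_q\ket\bra u_q|\big)
\]
satisfies $K_2\psi=-r$ and $K_2^*\psi=-r'$. Both $K_1$ and $K_2$ have a fixed finite range and entries $O(\epsilon)$. For small $\epsilon$, the vector $\psi/\|\psi\|$ and $K=L_{f_0}-L_f+K_1+K_2$ form a trap of size $\delta$. \ep

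Next we install many traps at once. Let $\Gamma'\subset Z$ have mutual distances at least $3R$. For $y\in\Gamma'$, let $(\psi^y,K^y)$ be the trap at $y$ and let $\chi_y$ be the projection on $l^2(Q_R(y))$. Put
\begin{equation}\label{M}
\psi_y=\frac{\chi_y\psi^y}{\|\chi_y\psi^y\|}\,,\quad\Pi=\sum_{y\in\Gamma'}|\psi_y\ket\bra\psi_y|\,,\quad K=\sum_{y\in\Gamma'}\chi_yK^y\chi_y\,,\quad{\cal M}(V)=\lambda\Pi+\Pi^\perp(V+K)\Pi^\perp\,.
\end{equation}

\begin{lem}\label{many} If $R$ is large enough, then $\|{\cal M}(U)-U\|_t\leq2\delta$ for every such $\Gamma'$.
\end{lem}
\pf The cubes are disjoint, so $\|K\|_t\leq\delta$ and $\|\Pi\|_t\leq(2R)^t$. Put $D=U+K-\lambda$. Inside $Q_R(y)$, $D\chi_y\psi^y$ equals $-(U+K^y)\chi_y^\perp\psi^y$. Outside, it equals $U\chi_y\psi^y$. Thus $|D\psi_y(x)|\leq C(R+|x-y|)^{d-N}$. By (\ref{norms}), $\|D\Pi\|_t\leq CR^{t+2d+1-N}=CR^{-t-1}$, and the same holds for $D^*\Pi$. It remains to write ${\cal M}(U)-U=K-D\Pi-\Pi D+\Pi D\Pi$. \ep

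\subsection{Cuts}

The next lemma removes exactly the coupling across a shell $S$.

\begin{lem}\label{cut} Let $W\in\A$ be unitary with $\|W\|_s\leq C_0$. Let $\Lambda,S\subset\Z^d$, $P_+=\chi_\Lambda\chi_S^\perp$, $P_-=\chi_\Lambda^\perp\chi_S^\perp$ and
\[
\epsilon=\|[\chi_\Lambda,W]\chi_S^\perp\|_s+\|[\chi_\Lambda,W^*]\chi_S^\perp\|_s\,.
\]
If $\epsilon$ is small, there is a unitary operator $W_1$, given by a fixed smooth expression in $W$, $\chi_\Lambda$ and $\chi_S$, such that
\[
P_-W_1P_+=P_+W_1P_-=0\,,\qquad\|W_1-W\|_s\leq C\epsilon\,.
\]
The threshold for $\epsilon$ and the constant $C$ depend only on $s$, $d$ and $C_0$. If $W$ is symmetric, so is $W_1$. Moreover, $W_1=W$ on any subspace of $\Ran\chi_\Lambda$ or of $\Ran\chi_\Lambda^\perp$ which reduces $W$ and $\chi_S$.
\end{lem}
\pf Let $Y(W)=\frac12(\chi_\Lambda+W\chi_\Lambda W^*)$. Fix real functions $\phi_\pm\in C_0^\infty(\R)$ with disjoint supports, such that $\phi_+=1$ near $1$ and $\phi_-=1$ near $0$. Since $Y-\chi_\Lambda=\frac12W[\chi_\Lambda,W^*]$, the operators $(Y-1)P_+$ and $YP_-$ are $O(\epsilon)$ in the norm $\|\cdot\|_s$. The functions $(\phi_+(y)-1)/(y-1)$ and $(\phi_-(y)-1)/y$ are smooth, so
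\[
T:=\phi_+(Y)P_++\phi_-(Y)P_-=\chi_S^\perp+O(\epsilon)\,.
\]
The operator $T^*T$ commutes with $P_\pm$. Hence $T_1=T(T^*T+\chi_S)^{-1/2}$ satisfies $T_1^*T_1=\chi_S^\perp$ and $\Ran T_1P_\pm\subset\Ran\phi_\pm(Y)$. The unitary operator
\[
G(W)=\pol\big(T_1+(1-T_1T_1^*)\chi_S\big)=1+O(\epsilon)
\]
satisfies $G(W)\chi_S^\perp=T_1$. We define $W_1=G(W)^*\,W\,G(W^*)$. The identity $WY(W^*)=Y(W)W$ gives $P_\mp W_1P_\pm=0$. If $W$ is symmetric, then $G(W^*)=\overline{G(W)}$, so $W_1$ is symmetric. On a subspace as in the last statement, $Y=\chi_\Lambda$ and $G(W)=G(W^*)=1$. \ep

\subsection{Wires and Mirrors}

Traps may be missing in large parts of the lattice. Choosing the shell as a minimal cut ensures that there is room for the wires. We use the theorems of Menger and Hall and K\"onig's lemma \cite{diestel}.

\begin{lem}\label{wires} Let $\Gamma\subset\Z^d$ and let $\ell_0,q\geq1$ be integers. Join two points of $\Gamma$ by an edge if their distance is at most $\ell_0$. There is $\ell_1$ such that for each $L$ one can find a finite set $\Gamma_+$, with $\Gamma\cap Q_L\subset\Gamma_+\subset\Gamma$, as follows. Let $\partial$ be the set of endpoints of the edges between $\Gamma_+$ and $\Gamma\setminus\Gamma_+$. To each $y_0\in\partial$ one can attach $q$ sequences $(y_j)_{j\geq1}$ in $\Gamma\setminus\Gamma_+$, with $|y_j-y_{j-1}|\leq\ell_1$, so that no point occurs twice in the whole family of sequences.

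If $d\geq2$ and $\Gamma$ is a multiple of $\Z^d$, one can also require $\sup_j|y_j-y_j'|<\infty$ for any two of these sequences.
\end{lem}
\pf It is enough to find injective sequences with these properties, except that a point may now lie on up to $m$ of them, with $m$ independent of $L$. Indeed, divide each sequence into blocks of $m$ consecutive points. Each point lies in at most $m$ blocks, so the blocks have distinct representatives by Hall's theorem. These representatives form the required sequences, for a larger $\ell_1$. Since sequences may be repeated, we may also take $q=1$.

Call an infinite self-avoiding path starting in $\Gamma\cap Q_L$ a ray. Let $F$ be a set of least cardinality which meets every ray. Menger's theorem, applied between $\Gamma\cap Q_L$ and the complements of larger and larger cubes, and a diagonal argument give $|F|$ disjoint rays. Each contains exactly one point of $F$. Let $\Gamma_+$ consist of $F$ and of the points joined to $\Gamma\cap Q_L$ by a path avoiding $F$. It is finite by K\"onig's lemma. Every edge leaving $\Gamma_+$ starts from $F$. So the part of each of our rays after its point of $F$ lies outside $\Gamma_+$. Each point of $\partial$ is within $\ell_0$ of a point of $F$, and we assign to it the corresponding part of a ray. Each part is used at most $(2\ell_0+1)^d$ times.

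For the last statement, rescale so that $\Gamma=\Z^d$ and take $\Gamma_+=\{|x|<a\}$ with $a$ a large integer. It suffices to draw a lattice path from each $x$ with $|x|=a$. We use the first applicable rule:
\begin{itemize}
\item if $x_1=a$, follow ${\bf e}_1$;
\item if $x_i=\pm a$ for some $i\geq2$, make $a-x_1$ steps along $\pm{\bf e}_i$, then follow ${\bf e}_1$;
\item if $x_1=-a$, make $a-x_2$ steps along $-{\bf e}_1$ and $2(a-x_2)$ steps along ${\bf e}_2$, then follow ${\bf e}_1$.
\end{itemize}
These paths avoid $\Gamma_+$ and are eventually parallel. They involve at most $4d$ types of segments, and a point on a segment of a given type determines $x$. So each point lies on at most $4d$ paths. \ep

Let $(J\xi)_j=\xi_{j-1}+\xi_{j+1}$ on $l^2(\Z;\C^p)$, and let $J_n^0$ be its compression to $\{0,\ldots,n-1\}$.

\begin{lem}\label{mirror} Let $\Xi$ be a smooth function on $\T$ with values in the Hermitian $p\times p$ matrices. There are self-adjoint operators $J_n$ on $l^2(\{0,\ldots,n-1\};\C^p)$ such that:
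\begin{itemize}
\item[(a)] $\|(J_n-J_n^0)_{jj'}\|\leq C_m\,n^{-1}\bra j-j'\ket^{-m}$ for every $m$. If $\Xi$ is diagonal and odd, the blocks $(J_n)_{jj'}$ are real and diagonal.
\item[(b)] Let $k\in\frac\pi n\Z$ and $\xi_j=a_+e^{ikj}+a_-e^{-ikj}$, where
\begin{equation}\label{match}
e^{i\Xi(k)}a_++e^{i\Xi(-k)}a_-=0\,.
\end{equation}
For large $n$ there is $\tilde\xi$ with $\|\tilde\xi\|\leq2\sqrt n\,\|\xi\|_\infty$ such that, up to errors $O(n^{-\infty})\|\xi\|_\infty$ uniform in $k$,
\[
\tilde\xi_0=\xi_0\,,\qquad(J_n\tilde\xi)_0=\xi_1\,,\qquad(J_n\tilde\xi)_j=2\cos k\;\tilde\xi_j\quad(1\leq j<n)\,.
\]
\end{itemize}
\end{lem}
\pf Let $\hat\Xi$ be the convolution operator which maps $ae^{ikj}$ to $\Xi(k)ae^{ikj}$. Let $\vartheta_n$ be the multiplication by $\vartheta(j/n)$, where $\vartheta$ is smooth and real, vanishes on $(-\infty,1/3]$ and equals $1$ on $[2/3,\infty)$. Put $G=\vartheta_n\hat\Xi\vartheta_n$, and let $J_n$ be the compression of $e^{iG}Je^{-iG}$. The operators $e^{i\tau G}$, $|\tau|\leq1$, are local uniformly in $n$, and
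\[
e^{iG}Je^{-iG}-J=i\int_0^1e^{i\tau G}\big([\vartheta_n,J]\hat\Xi\vartheta_n+\vartheta_n\hat\Xi[\vartheta_n,J]\big)e^{-i\tau G}d\tau\,.
\]
The tridiagonal matrix $[\vartheta_n,J]$ is $O(1/n)$ and is supported in $[n/3-1,2n/3+1]$. This gives the estimate in (a). It also shows that the entries of this difference are $O(n^{-\infty})\bra j-j'\ket^{-2}$ when $j'\notin[0,n)$. If $\Xi$ is diagonal and odd, then $iG$ is real with diagonal blocks, which completes (a).

The bounded sequence $\tilde\xi=e^{iG}\xi$ solves $e^{iG}Je^{-iG}\tilde\xi=2\cos k\,\tilde\xi$. It equals $\xi$ for $j\leq n/4$. For $j\geq3n/4$, Duhamel's formula and (\ref{match}) give
\[
\tilde\xi_j=(e^{i\hat\Xi}\xi)_j+O(n^{-\infty})\|\xi\|_\infty\,,\qquad(e^{i\hat\Xi}\xi)_j=2i\sin(kj)\,e^{i\Xi(k)}a_+\,.
\]
So $\tilde\xi_n$ is negligible, and the restriction of $\tilde\xi$ to $[0,n)$ satisfies the stated equations. Up to a negligible error, this restriction is also that of $e^{iG}\chi_{[-n,2n)}\xi$, whose norm is at most $\sqrt{3n}\,\|\xi\|_\infty$. \ep

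\subsection{Proof of Proposition \ref{capture}}

Fix $\lambda$, $s$, $\delta$ and put $t=s+d+2$. The perturbation of $V\in{\cal U}$ is built through the following chain:
\begin{equation}\label{chain}
\begin{gathered}
\tilde V=\pol{\cal M}(V)\,,\qquad W=g(\tilde V)\,,\qquad W_1\text{ as in Lemma \ref{cut}}\,,\qquad W_2=e^{i\arctan B}\,W_1\,e^{i\arctan B}\,,\\
M_1=g_2(W_2)+g_1(W_2)\tilde Vg_1(W_2)\,,\qquad M_2=V+\chi(M_1-V)\chi\,.
\end{gathered}
\end{equation}
We now specify its ingredients. In Steps 1 to 4 we take $V=U$, so that all the constants depend only on $U$, $\lambda$, $s$ and $\delta$.

\step{Step 1: the functions.} Choose $\delta_1,\delta_2\in(0,1/8)$ such that
\[
\|M-U\|_s\leq2\delta_1\Rightarrow\|\pol M-U\|_s\leq\delta\,,\qquad\|M-U\|_t\leq2\delta_2\Rightarrow\|\pol M-U\|_t\leq\delta_1\,.
\]
Let $\Theta$ be given by Lemma \ref{trap} for traps of size $\delta_2$. Let $g:\dD\to\dD$ be a smooth function which equals $-1$ outside $\Theta$, maps $\Theta$ diffeomorphically onto $\dD\setminus\{-1\}$, and satisfies $g(\lambda)=1$. Let $g_1$ be smooth and real, equal to $0$ on $\{\Re z\geq0\}$ and to $1$ near $-1$. The function $g_2=(1-g_1^2)(g|_\Theta)^{-1}$ is smooth on $\dD$, and
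\begin{equation}\label{back}
g_2(g(\zeta))+g_1(g(\zeta))^2\zeta=\zeta\qquad(\zeta\in\dD)\,.
\end{equation}
Whatever the later choices, Lemma \ref{many} will give $\|\tilde V-U\|_t\leq\delta_1$. Hence $\|W\|_t\leq C_0$, with $C_0$ already fixed. By (\ref{back}), $M_1=\tilde V$ if $W_2=W$. So there is $\delta_3>0$ such that
\begin{equation}\label{d3}
\|W_2-W\|_s\leq2\delta_3\quad\Rightarrow\quad\|M_1-\tilde V\|_s\leq\delta_1\,.
\end{equation}
The entries of $[\chi_\Lambda,W^{\pm1}]\chi_S^\perp$ are dominated by those of $W^{\pm1}$. By (\ref{norms}) and Lemma \ref{cut}, there is $\epsilon_0>0$ such that, for any $\Lambda$ and $S$,
\begin{equation}\label{e0}
\big|[\chi_\Lambda,W^{\pm1}]\chi_S^\perp\big|_0\leq\epsilon_0\quad\Rightarrow\quad\|W_1-W\|_s\leq\delta_3\,.
\end{equation}
We take $\epsilon_0$ so small that the quantity $\epsilon$ in Lemma \ref{cut} is then also below half of the threshold for $s=0$. Fix an integer $r$ such that $\|W\|_t\leq C_0$ implies $|W_{xy}|\leq\epsilon_0$ for $|x-y|>r$.

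\step{Step 2: the traps.} Take $\kappa=\epsilon_0/4$ in Lemma \ref{trap}, and then an integer $R$ as in Lemma \ref{many}. Let $\Gamma$ be a maximal subset of $Z$ with mutual distances at least $3R$. In case (L), take $\Gamma=3R\Z^d$. We claim that there is an integer $\rho\geq3R$ such that, for every choice of $\Gamma'\subset\Gamma$ in (\ref{M}),
\begin{equation}\label{gap}
\|(W^{\pm1}+1)e_x\|\leq\epsilon_0\qquad\text{for }x\notin\Omega:=\textstyle\bigcup_{y\in\Gamma}Q_\rho(y)\,.
\end{equation}
Indeed, such an $x$ is not in $Z$, so $\|(g(U)+1)e_x\|\leq2\kappa=\epsilon_0/2$. Let $\Gamma_R=\bigcup_{y\in\Gamma}Q_R(y)$. Each term in the expansion of ${\cal M}(U)-U$ contains a factor $K$ or $\Pi$, hence a factor $\chi_{\Gamma_R}$. By (\ref{diff}), $W-g(U)$ is an integral of terms $G\chi_{\Gamma_R}G'$, with $\int\|G\|_1\|G'\|_1$ bounded independently of $\Gamma'$. Since $\|\chi_{\Gamma_R}G'e_x\|\leq\sqrt d\,\|G'\|_1/\dist(x,\Gamma_R)$, the claim follows for $W$ when $\rho$ is large. For $W^*$ the norm is the same.

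Partition $\Omega$ into {\it cells} $\Omega_y$, $y\in\Gamma$, with $Q_R(y)\subset\Omega_y\subset Q_\rho(y)$.

\step{Step 3: the shell.} Apply Lemma \ref{wires} with $\ell_0=2\rho+r$ and $q=(2\rho+1)^d$, using its last statement in case (L). Set
\[
\Gamma'=\Gamma\setminus\Gamma_+\,,\qquad\Lambda=Q_{L/2}\cup\bigcup_{y\in\Gamma_+}\Omega_y\,,\qquad S=\bigcup_{y\in\partial}\Omega_y\,.
\]
The sets $\Lambda$ and $S$ are finite. For large $L$, neither $S$ nor any cell $\Omega_y$ with $y\in\Gamma'$ meets $Q_{L/2}$. Suppose that $x\notin S$ and that exactly one of $x$, $x'$ lies in $\Lambda$. If both lie in $\Omega$, the centres of their cells are not joined by an edge, so $|x-x'|>r$. Otherwise (\ref{gap}) applies to one of them. In both cases $|(W^{\pm1})_{x'x}|\leq\epsilon_0$. So (\ref{e0}) applies and defines $W_1$.

\step{Step 4: the wires.} Choose an orthonormal basis of ${\cal P}=l^2(S)\cap\ker\Pi$ whose vectors are each supported in one cell, and are real in case (S). It identifies ${\cal P}$ with $\C^p$. To each basis vector supported in $\Omega_{y_0}$, assign its own sequence $(y_j)_{j\geq1}$ from Lemma \ref{wires}. The basis vector, followed by $\psi_{y_1},\psi_{y_2},\ldots$, is a {\it wire}. All these vectors are orthonormal. They define an isometry $\iota:l^2(\{0,1,\ldots\};\C^p)\to{\cal H}$ whose range is orthogonal to $\Ran P_+$.

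The operator $\iota J_n^0\iota^*$ has norm at most $2$ and range at most $\ell_1+2\rho$. So it is bounded in $\A$ uniformly in $L$ and $n$. We put
\[
B=\gamma\,\iota J_n\iota^*\,,\qquad\chi=\chi_{Q_{n^2}}\,,
\]
where $J_n$ is given by Lemma \ref{mirror}. The function $\Xi$ will be chosen later, and will be diagonal and odd in case (S).

If $J_n$ couples two wire vectors with indices $j$ and $j'$, their supports are within distance $C_L\bra j-j'\ket$. In case (S) this holds because they lie on the same wire, and in case (L) by the last statement of Lemma \ref{wires}. Hence, for fixed $L$ and $\Xi$, $\iota(J_n-J_n^0)\iota^*\to0$ in $\A$ as $n\to\infty$. We always take $n\geq L$ so large that $\|\iota(J_n-J_n^0)\iota^*\|_{s+L}\leq1$. Then $B$ stays bounded in $\A$ as $L\to\infty$, and $\|B\|_s\leq C\gamma$ with $C$ independent of $L$, $\Xi$ and $n$.

Fix $\gamma\in(0,1)$ so small that $\|W_2-W_1\|_s\leq\delta_3$. By (\ref{d3}) and (\ref{e0}), $\|M_2-U\|_s\leq2\delta_1$, so
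\begin{equation}\label{ref}
\|\pol M_2-U\|_s\leq\delta\qquad\text{when }V=U\,.
\end{equation}
We can now define the arc of Proposition \ref{capture}:
\[
z(k)=e^{2i\arctan(2\gamma\cos k)}\,,\qquad I_0=\{z(k);\ \pi/3<k<2\pi/3\}\,,\qquad I=g^{-1}(I_0)\,.
\]
On $I_0$ we have $g_1=0$ and $g_2=(g|_\Theta)^{-1}$.

\step{Step 5: general $V$.} Let $V\in{\cal U}$ and keep the same parameters. They are bounded in $\A$ as $L\to\infty$. Entrywise, $\Pi$, $K$, $\chi_S$ and $B$ tend to $0$, while $\chi_\Lambda$ and $\chi$ tend to $1$. For these limiting values, (\ref{chain}) gives $W=W_1=W_2=g(V)$ and $\tilde V=M_1=M_2=V$.

We apply Lemma \ref{compare} to the successive terms of (\ref{chain}). The smallness conditions needed to define these terms involve only operator norms, and they hold with a margin for $U$. So they hold for $V$ when $L$ is large. We find that $W_1-g(V)$ and $\pol M_2-V$ are bounded in $\A$ and tend to $0$ entrywise. By (\ref{ref}),
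\begin{equation}\label{size}
\limsup_{L\to\infty}\|\pol M_2-V\|_s\leq\delta\,.
\end{equation}
This holds for any admissible choice of $\Xi$ and $n$ as functions of $L$. Note that $W_1$ does not depend on this choice.

In case (S), all the operators in (\ref{chain}) are symmetric. For $y\in\Gamma'$ we have $\tilde V\psi_y=\lambda\psi_y$, so $W\psi_y=\psi_y$. The last statement of Lemma \ref{cut} then gives $W_1\psi_y=\psi_y$. Finally, for large $L$, $\Ran P_+$ contains $\varphi$ and $\Ran P$. The space $\Ran P$ reduces $V$ and all the parameters, which take their limiting values on it. Hence it reduces all the operators in (\ref{chain}), and $M_1P=M_2P=VP$.

\subsection{Proof of Proposition \ref{capture}. Continued}

We now fix a large $L$ and construct the eigenvectors.

\step{Step 6: inner solutions.} Let ${\cal E}$ be the span of the eigenvectors of $W_1$ which lie in $\Ran P_+$. It contains $\Ran P$. Write $\varphi=\varphi_0+\varphi_1$ with $\varphi_0\in{\cal E}$ and $\varphi_1\perp{\cal E}$. Put ${\cal K}=\Ran P_++W_1^*\Ran P_+$ and, for $z\in\dD$,
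\[
{\cal N}_z=\{\psi\in{\cal K}\ominus{\cal E};\ P_+(W_1-z)\psi=0\}\,.
\]
Both ${\cal K}$ and $W_1{\cal K}$ are orthogonal to $\Ran P_-$ and to $\Ran\Pi$. So for $\psi\in{\cal N}_z$, the vectors
\[
\beta=P_+^\perp\psi\,,\qquad\beta'=P_+^\perp W_1\psi
\]
belong to ${\cal P}$. Moreover, $(W_1-z)\psi=\beta'-z\beta$, and $\|\beta\|=\|\beta'\|$ by unitarity.

Let $T$ be the compression of $W_1$ to the finite dimensional space $\Ran P_+\ominus{\cal E}$. By the definition of ${\cal E}$, its spectral radius is less than $1$. We define, real analytically in $z$,
\[
b(z)=P_+^\perp W_1^*(\bar z-T^*)^{-1}\varphi_1\,,\qquad\psi(z)=b(z)+(z-T)^{-1}P_+W_1b(z)\,.
\]
Then $\psi(z)\in{\cal N}_z$, $P_+^\perp\psi(z)=b(z)$ and $\bra\varphi,\psi(z)\ket=\|b(z)\|^2$.

Let $\nu_L$ be the sum of the spectral measure of $\varphi_0$ for $W_1$ and of $\|b(e^{i\theta})\|^2d\theta/2\pi$. Expand $b$ in powers of $z$, and use that $P_+W_1P_+^\perp W_1^*=1-TT^*$ on $\Ran P_+\ominus{\cal E}$. The resulting sum telescopes and gives
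\begin{equation}\label{moments}
\int z^m\,d\nu_L(z)=\bra\varphi,(P_+W_1P_+)^m\varphi\ket\qquad(m\geq0)\,.
\end{equation}
By Step 5, $P_+W_1P_+\to g(V)$ strongly as $L\to\infty$. So $\nu_L$ converges weakly to the spectral measure of $\varphi$ for $g(V)$. As $I_0$ is open,
\begin{equation}\label{mass}
\liminf_{L\to\infty}\nu_L(I_0)\geq\|E_I(V)\varphi\|^2\,.
\end{equation}

\step{Step 7: choice of the mirror.} Let $\pi/3<k<2\pi/3$, $z=z(k)$ and $\psi\in{\cal N}_z$. Let $\xi_j=a_+e^{ikj}+a_-e^{-ikj}$ be determined by
\begin{equation}\label{data}
\xi_0=\beta'+z\beta\,,\qquad\xi_1=i\gamma^{-1}(\beta'-z\beta)\,.
\end{equation}
Then $\|\xi\|_\infty\leq C\gamma^{-1}\|\beta\|$, with $C$ absolute.

In case (L), we take $\psi=\psi(z)$. We have
\[
(\|a_+\|^2-\|a_-\|^2)\sin k=\Im\bra\xi_0,\xi_1\ket=\gamma^{-1}(\|\beta'\|^2-\|\beta\|^2)=0\,.
\]
Near any $k$ with $b(z(k))\neq0$, there is therefore a smooth family of unitary matrices which maps $a_+$ to $-a_-$. It has locally a smooth logarithm $i\Xi(k)$. This solves (\ref{match}) with $\Xi(-k)=0$.

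In case (S), the space ${\cal E}$ is invariant under complex conjugation. The antilinear involution ${\cal C}\psi=\overline{W_1\psi}$ preserves ${\cal N}_z$ and maps $(\beta,\beta')$ to $(\overline{\beta'},\overline\beta)$. We take for $\psi$ one of the two ${\cal C}$-invariant vectors $\frac12(\psi(z)+{\cal C}\psi(z))$ and $\frac1{2i}(\psi(z)-{\cal C}\psi(z))$. Near any $k$ with $b(z(k))\neq0$, one of them satisfies
\begin{equation}\label{overlap}
\|\beta\|\leq\|b(z)\|\,,\qquad|\bra\varphi,\psi\ket|\geq\|b(z)\|^2/3\,.
\end{equation}
Now $\beta'=\overline\beta$, so $z^{-1/2}\xi$ is real. Thus $a_+=z^{1/2}a$ and $a_-=z^{1/2}\bar a$, with $a$ real analytic in $k$. Each component of $a$ either vanishes identically or has isolated zeros. Away from these zeros, there is locally a smooth real diagonal matrix $\Xi(k)$ such that $e^{i\Xi(k)}a$ is purely imaginary. This solves (\ref{match}) with $\Xi(-k)=-\Xi(k)$.

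In both cases we obtain a finite union ${\cal J}\subset(\pi/3,2\pi/3)$ of disjoint closed intervals, possibly empty, and a smooth function $\Xi$ on $\T$, diagonal and odd in case (S). On ${\cal J}$, $b(z(k))$ does not vanish and (\ref{match}), (\ref{overlap}) hold. We can also require
\begin{equation}\label{half}
\int_{\cal J}\|b(z(k))\|^2dk\geq\frac12\int_{\pi/3}^{2\pi/3}\|b(z(k))\|^2dk\,.
\end{equation}

\step{Step 8: approximate eigenvectors.} We now let $n\to\infty$, with $L$ fixed. For $k\in{\cal J}\cap\frac\pi n\Z$, take $\tilde\xi$ from Lemma \ref{mirror} and put
\[
\Psi=\psi+(1+z)^{-1}\iota(0,\tilde\xi_1,\ldots,\tilde\xi_{n-1})\,.
\]
Recall that $W_1\psi_y=\psi_y$, and note that $(1-z)/(1+z)=-2i\gamma\cos k$. By (\ref{data}),
\[
\iota^*(W_1+z)\Psi=(\xi_0,\tilde\xi_1,\ldots,\tilde\xi_{n-1})\,,\qquad(W_1-z)\Psi=-i\gamma\,\iota(\xi_1,2\cos k\,\tilde\xi_1,\ldots,2\cos k\,\tilde\xi_{n-1})\,.
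\]
Lemma \ref{mirror} (b) therefore gives
\[
(1+iB)W_1\Psi-z(1-iB)\Psi=(W_1-z)\Psi+iB(W_1+z)\Psi=O(n^{-\infty})\,.
\]
Since $e^{2i\arctan B}=(1+iB)(1-iB)^{-1}$, the vector $\Phi=e^{-i\arctan B}\Psi$ satisfies $(W_2-z)\Phi=O(n^{-\infty})$. It is supported in $Q_{C_Ln}$. As $B$ vanishes on $\Ran P_+$, we have $\Phi\perp{\cal E}$ and, for large $n$,
\begin{equation}\label{phi}
|\bra\varphi,\Phi\ket|=|\bra\varphi,\psi\ket|\geq\|b(z)\|^2/3\,,\qquad\|\Phi\|^2\leq C\gamma^{-2}n\,\|b(z)\|^2\,.
\end{equation}
Here $C$ is absolute, because $\|\psi\|/\|b(z)\|$ is bounded on ${\cal J}$ independently of $n$.

In case (S), we multiply $\Phi$ by a phase so that $\bra\varphi,\Phi\ket>0$, and replace it by its real part. All these properties persist, because $\|(W_2-z)\overline\Phi\|=\|(W_2-z)\Phi\|$.

Let $\Phi_k=\Phi/\|\Phi\|$. By (\ref{phi}), $\|\Phi\|$ is bounded below, so $(W_2-z(k))\Phi_k=O(n^{-\infty})$. There are at most $n$ numbers $z(k)$, and their mutual distances are at least a constant times $1/n$. Hence $\bra\Phi_k,\Phi_{k'}\ket=O(n^{-\infty})$ for $k\neq k'$.

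\step{Step 9: conclusion.} Let ${\cal E}_0=E_{I_0}(W_1){\cal E}$, and let $P_L$ be the orthogonal projection on the span of $\Ran P$, ${\cal E}_0$ and the $\Phi_k$. It is a finite matrix, real in case (S). By (\ref{phi}) and the convergence of Riemann sums,
\[
\liminf_{n\to\infty}\|P_L\varphi\|^2\geq\|E_{I_0}(W_1)\varphi_0\|^2+\frac{\gamma^2}{9\pi C}\int_{\cal J}\|b(z(k))\|^2dk\,.
\]
We have $|z'(k)|\leq4$. So (\ref{half}) gives $c>0$, depending only on $\gamma$, such that for large $n$
\begin{equation}\label{gain}
\|P_L\varphi\|^2\geq c\,\nu_L(I_0)\,.
\end{equation}

On ${\cal E}_0$ we have $W_2=W_1$ and $g_1(W_2)=0$. Hence $\Ran P+{\cal E}_0$ reduces $M_1$. By the spectral theorem for $W_2$, both $M_1-g_2(z(k))$ and its adjoint map $\Phi_k$ to $O(n^{-\infty})$. Thus $\|[M_1,P_L]\|=O(n^{-\infty})$. The operator $M_1-V$ is bounded in $\A$, the matrix $P_L$ is supported in $Q_{C_Ln}$, and $\chi=\chi_{Q_{n^2}}$. So we also have $\|[M_2,P_L]\|=O(n^{-\infty})$. We set
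\[
M_3=P_LM_2P_L+P_L^\perp M_2P_L^\perp\,,\qquad V_L=\pol M_3\,.
\]
Then $\|M_3-M_2\|=O(n^{-\infty})$, while each norm $\|M_3-M_2\|_m$ grows at most polynomially in $n$. By (\ref{norms}), $M_3-M_2\to0$ in $\A$. We choose $n=n(L)$ so large that all the previous requirements hold and $\|V_L-\pol M_2\|_{s+L}\leq1/L$.

The operator $V_L$ is unitary, commutes with $P_L$, satisfies $V_LP=VP$, and is symmetric in case (S). As $M_3-V$ has finite rank, $V_L\in{\cal U}$. Statement (a) of Proposition \ref{capture} follows from Step 5, in particular from (\ref{size}). Statement (b) follows from (\ref{mass}) and (\ref{gain}). \ep

\section{On the Algebra of Local Operators}

\begin{lem}\label{calc} Let $B,B'\in\A$ be both unitary and $\phi\in C^\infty(\dD)$, or both self-adjoint and $\phi\in C^\infty(\R)$. Then $\phi(B)\in\A$, and $\phi(B)-\phi(B')$ is a sum or an integral of terms $G(B-B')G'$ with $G,G'\in\A$. For each $s$, $\|G\|_s\|G'\|_s$ has an integrable majorant. This majorant and a bound on $\|\phi(B)\|_s$ depend only on $\phi$, $s$ and a bound on $\|B\|_s$, $\|B'\|_s$.
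\end{lem}
\pf In the unitary case, the Leibniz rule gives $\|B^m\|_s\leq C\bra m\ket^s$ for $m\in\Z$. Expand $\phi$ in its Fourier series and write $B^m-B'^m$ as a telescoping sum, using $B^{-1}-B'^{-1}=-B^{-1}(B-B')B'^{-1}$ if $m<0$. In the self-adjoint case, we may assume that $\phi$ has compact support. Duhamel's formula gives $\|e^{i\tau B}\|_s\leq C(1+|\tau|)^s$ and expresses $e^{i\tau B}-e^{i\tau B'}$ in the required form. We conclude by Fourier inversion. \ep

A {\it smooth expression} $F(B_1,\ldots,B_m)$ is a finite composition of linear combinations, products, adjoints and functions as in Lemma \ref{calc}. By induction, at any two points where $F$ is defined,
\begin{equation}\label{diff}
F(B_1,\ldots,B_m)-F(B_1',\ldots,B_m')=\sum_i\int G\,(B_i-B_i')^{\#}\,G'\,,
\end{equation}
where $\#$ stands for a possible adjoint and the integrands are dominated as in Lemma \ref{calc}. So $F$ is Lipschitz for $\|\cdot\|_s$ on $\|\cdot\|_s$-bounded sets, and it respects congruence modulo $\A_0$. A subspace which reduces all the arguments reduces $F$, and $F$ acts on it by the same expression.

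The map $\pol$ is a smooth expression. Its values are unitary and it fixes unitary operators. It preserves symmetry, since $M(M^*M)^{-1/2}=(MM^*)^{-1/2}M$.

The last lemma says that a construction performed far away is asymptotically insensitive to a perturbation in $\A_0$.

\begin{lem}\label{compare} Let $U,V\in\A$ with $V-U\in\A_0$. Let $({\bf p}_L)$ be a sequence of tuples of operators which is bounded in $\A$ and converges entrywise to ${\bf p}$. Let $F$ be a smooth expression, defined at the points below, and put
\[
\Delta_L(V)=F(V,{\bf p}_L)-F(V,{\bf p})\,,\qquad\Delta_L(U)=F(U,{\bf p}_L)-F(U,{\bf p})\,.
\]
Then $\Delta_L(V)$ is bounded in $\A$ and tends to $0$ entrywise, and $\Delta_L(V)-\Delta_L(U)\to0$ in $\A$.
\end{lem}
\pf The first statement follows from (\ref{diff}) and dominated convergence, and it holds for $U$ as well. By (\ref{diff}) again, the entries of $F(V,{\bf p}_L)-F(U,{\bf p}_L)$ tend to $0$ as $|x|+|y|\to\infty$, uniformly in $L$. The same is true with ${\bf p}$ in place of ${\bf p}_L$. These two facts give $|\Delta_L(V)-\Delta_L(U)|_0\to0$. The sequence is bounded in $\A$, so (\ref{norms}) gives convergence in every norm. \ep

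\end{document}
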